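\documentclass[a4paper,11pt,leqno]{article}
\usepackage[hmargin=2.3cm,vmargin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{(1)}
\setlist{nosep}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\atimes}{\mathbin{\overset{\leftarrow}{\times}}}
\newcommand{\tw}{\langle n\rangle}
\newcommand{\tint}{{\textstyle\int}}

\begin{document}
\title{Duality for sliced nearby cycles via the diagonal}
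\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lu and Zheng that sliced nearby
cycles commute with duality after a modification of the base. We show that
duality holds as soon as the nearby cycles commute with smooth base change,
by inverting the duality map with the help of the cycle class of a diagonal.
The modification is then the one provided by Orgogozo's base change theorem.
The argument involves no induction, and requires neither excellence of the
base nor constructibility of the dual complex.
\end{abstract}

\tableofcontents

\section*{Introduction}
\subsection{Over a trait}
Let $a\colon X\to S$ be a separated morphism of finite presentation and let
$s$ be a point of $S$. Throughout, the coefficient ring $\Lambda$ is
commutative, Noetherian, and killed by an integer invertible on $S$.
Deligne's nearby cycle functor $\Psi_a$ takes values in the vanishing topos
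$X\atimes_S S$. Restricting it to the slice above $s$, one obtains the
\emph{sliced nearby cycle functor}
\[\Psi^s\colon D(X,\Lambda)\to D(X_s\atimes_S S,\Lambda).\]
The slice is also the fiber product of the topoi $X_s$ and $S_{(s)}$ over
$s$, where $S_{(s)}$ is the Henselization, and this is how it is written in
\cite{LZ}. A complex $K\in D^+(S,\Lambda)$ determines by $!$-pullback a
duality functor $D_X=\cHom(-,a^!K)$ on $X$ and a duality functor $D^s_X$ on
the slice. They are related by a canonical map (Construction \ref{c.A})
\begin{equation}\label{e.A0}
A_X(L)\colon \Psi^sD_XL\to D^s_X\Psi^sL.
\end{equation}

Over a trait, Gabber proved duality for the classical nearby cycles, which
are the restriction of $\Psi^s$ to $X_s\atimes_S\eta$, with $\eta$ the generic
point \cite[Th\'eor\`eme 4.2]{Autour}. The following extension to the whole
slice was predicted by Deligne and proved, for $K\in D^b_c$, by Lu and Zheng
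\cite[Theorems 0.1 (1), 3.1]{LZ}.

\begin{theorem}\label{t.trait}
If $S$ is the spectrum of a Henselian discrete valuation ring, then
\eqref{e.A0} is an isomorphism for all $L\in D^-_c(X,\Lambda)$.
\end{theorem}

\subsection{Over arbitrary bases}
Over a base of higher dimension one has to allow a modification, that is, a
proper birational base change. The purpose of this note is to give a simple
proof of the main theorem of \cite{LZ}, in the following stronger form.

\begin{theorem}\label{t.main}
Assume that $S$ is Noetherian and let $L\in D^b_c(X,\Lambda)$. There is a
modification $S'\to S$ with the following property. For every quasi-compact
quasi-separated $S'$-scheme $T$, every $K\in D^+(T,\Lambda)$, and every point
$t$ of $T$, the canonical map
\[\Psi^tD_{X_T}(L|_{X_T})\to D^t_{X_T}\Psi^t(L|_{X_T})\]
is an isomorphism, the dualities being formed with respect to $K$.
\end{theorem}

In \cite[Theorem 0.3]{LZ}, the scheme $S$ is excellent, $T$ is separated of
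finite type over $S'$, and $K$ is the $!$-pullback of a complex $K_S\in
D^b_c(S,\Lambda)$ such that $\cHom(L,a^!K_S)\in D^b_c$. Such a pullback is
bounded below, so that statement is a special case of Theorem \ref{t.main}.

Orgogozo \cite{Org} showed that nearby cycles commute with all base changes
after a modification of the base. We use his theorem only to produce $S'$.
Everything about duality is contained in the next result, whose proof is
independent of it.

\begin{theorem}\label{t.crit}
Let $S$ be quasi-compact and quasi-separated, and let $L\in
D^b_c(X,\Lambda)$. If $\Psi_aL$ commutes with smooth base change, then
\eqref{e.A0} is an isomorphism for all $K\in D^+(S,\Lambda)$ and all points
$s$.
\end{theorem}

The corresponding criterion \cite[Theorem 5.1]{LZ}, which is the one quoted
in recent work of Kountouridis \cite{Kou}, has a base change hypothesis on
$D_XL$ as well as on $L$. To meet that hypothesis, Lu and Zheng develop a
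theory of $!$-base change and prove a second modification theorem. They
establish the criterion itself by a triple induction, using alterations to
reach plurinodal morphisms. None of these steps is needed here.

The idea is as follows. After embedding $X$ in an affine space, we may assume
that $a$ is smooth. The assertion is then that a morphism
$\Psi^sL\to\Psi^sa^*K$ comes from a unique morphism $L\to a^*K$ on a tube
around $X_s$. To recover the latter, we change the base \emph{by $a$ itself}.
The new family $X\times_SX\to X$ has a section, the diagonal, whose Gysin map
sends $L$ to the nearby cycles of the new family. By hypothesis, these are
pulled back from $\Psi_aL$. Composing with the given morphism and taking the
trace yields the required morphism.

The use of the diagonal in duality theory is not new. The closest precedent
is the later paper \cite{LZ2} of Lu and Zheng, which deduces duality for
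nearby cycles over a Henselian valuation ring from the K\"unneth formula and
dualizability of cohomological correspondences; see also Hansen and Scholze
\cite{HS}. Our way of playing a cycle class against a trace is modeled on
Zavyalov's proof of Poincar\'e duality \cite{Zav}, and the proof of Lemma
\ref{l.PD} is his argument. Tubes and the fact (O3) below are taken from
Illusie's account \cite{Ori} of Gabber's work. Most of the formal statements
in Sections \ref{s.1} and \ref{s.2} have counterparts in \cite{LZ}. We
include their proofs and take from \cite{LZ} only the definitions. What we
believe to be new is the argument of Section \ref{s.3}.

\paragraph*{Organization} Section \ref{s.1} collects what we need about
oriented products. Section \ref{s.2} recalls the definition of \eqref{e.A0}
and gives its formal properties. Section \ref{s.3} treats the smooth case,
and Section \ref{s.4} deduces the three theorems.

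\paragraph*{Conventions} All schemes are quasi-compact and quasi-separated,
and are identified with their \'etale topoi. All functors are derived. We
omit $\Lambda$ from the notation for derived categories and put
$M\tw=M(n)[2n]$. A twist of a morphism is denoted by the same letter. For a
geometric point $x$ of $X$, we write $X_{(x)}$ and $S_{(x)}$ for the strict
localizations of $X$ at $x$ and of $S$ at the image of $x$.

\section{Oriented products}\label{s.1}
In this section we express nearby cycles as a direct image from a tube, and
we transport the trace map and the class of the diagonal to oriented
products.

\subsection{Nearby cycles and tubes}
Let $Z\xrightarrow{u}S\xleftarrow{v}Y$ be morphisms of schemes. The oriented
product $Z\atimes_SY$ is the universal topos with projections $p_1$ to $Z$
and $p_2$ to $Y$ and a natural transformation $\tau\colon p_1^*u^*\to
p_2^*v^*$. It is coherent \cite[2.5]{Ori}. Its points are pairs $(z,y)$ of
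geometric points together with an $S$-morphism $y\to S_{(z)}$. Since $\tau$
is invertible on locally constant sheaves, it identifies the Tate twists
coming from the two factors. We need three facts.
\begin{enumerate}[(O1)]
\item For $Z'\to Z$, the topos $Z'\atimes_SY$ is the base change of $Z'\to Z$
    by $p_1$ \cite[4.2]{Ori}.
\item If $u$ factors through an \'etale $S$-scheme $V$, then
    $Z\atimes_VY_V\simeq Z\atimes_SY$ \cite[1.11]{Ori}.
\item If $u$ is a local morphism of strictly local schemes, then $p_2$ has a
    canonical section $\sigma$, and $p_{2*}\simeq\sigma^*$
    \cite[2.3.1]{Ori}. Hence $R\Gamma(Y,M)\simeq
    R\Gamma(Z\atimes_SY,p_2^*M)$ for $M\in D^+(Y)$.
\end{enumerate}

For $a\colon X\to S$, the functor $\Psi_a$ is the direct image by the
canonical morphism $X\to X\atimes_SS$, which we also denote by $\Psi_a$. For
$M\in D^+(X)$, its stalks are
\[(\Psi_aM)_{(x,t)}=R\Gamma(X_{x,t},M),\qquad
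X_{x,t}=X_{(x)}\times_{S_{(x)}}S_{(t)}.\]
One says that $\Psi_aM$ \emph{commutes with base change by} $T\to S$ if, for
every point $(x',t')$ of $X_T\atimes_TT$ with image $(x,t)$, the pullback map
$R\Gamma(X_{x,t},M)\to R\Gamma((X_T)_{x',t'},M)$ is an isomorphism.

\begin{lemma}\label{l.tube}
Let $Z\to X\xrightarrow{a}S$ be morphisms of schemes. Consider the morphism
\[\rho\colon E=Z\atimes_XX\longrightarrow F=Z\atimes_SS\]
induced by $a$. For $M\in D^+(X)$, let $\tilde M=p_2^*M\in D^+(E)$.
\begin{enumerate}
\item There is a natural isomorphism $(\Psi_aM)|_F\simeq\rho_*\tilde M$,
    compatible with the lax monoidal structures. The stalk of either side at
    $(z,t)$ is $R\Gamma(X_{z,t},M)$.
\item For $L\in D^b_c(X)$, the map $p_2^*\cHom(L,M)\to\cHom(\tilde L,\tilde
    M)$ is an isomorphism.
\item If $a$ is smooth, $K\in D^+(S)$, and $K_F=p_2^*K\in D^+(F)$, then
    $K_F\to\rho_*\rho^*K_F$ is an isomorphism.
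\end{enumerate}
\end{lemma}

We call $E$ the \emph{tube} of $Z$ in $X$.

\begin{proof}
(1) By (O2), the inverse images in $E$ of the neighborhoods of $(z,t)$ have
limit $Z_{(z)}\atimes_{X_{(z)}}X_{z,t}$. Cohomology commutes with limits of
coherent topoi \cite[VI 8.7]{SGA4}, so (O3) gives $(\rho_*\tilde
M)_{(z,t)}=R\Gamma(X_{z,t},M)$. Let $\hat\rho$ be the morphism $\rho$ in the
case $Z=X$. Since $\Psi_a=\hat\rho\,\Psi_{\id_X}$ and $p_2\Psi_{\id_X}=\id$,
there are restriction maps
\[(\Psi_aM)|_F\longleftarrow(\hat\rho_*p_2^*M)|_F\longrightarrow\rho_*\tilde M.\]
They are transformations of lax monoidal functors, and each induces the
identity of $R\Gamma(X_{z,t},M)$ on stalks.

(2) Every constructible sheaf is a quotient of a sheaf $j_!\Lambda$, with
$j\colon U\to X$ \'etale of finite presentation \cite[IX 2.7]{SGA4}. Since
$M$ is bounded below, we may assume that $L=j_!\Lambda$. The stalk of the map
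at $(z,y)$ is then
\[R\Gamma(U',M)\to R\Gamma(Z_{(z)}\atimes_{X_{(z)}}U',p_2^*M),\qquad
U'=U\times_XX_{(y)},\]
which is an isomorphism by (O3).

(3) By (1), the stalk of the map at $(z,t)$ is $K_t\to
R\Gamma(X_{z,t},a^*K)$. This is an isomorphism by the smooth base change
theorem \cite[XVI 1.2]{SGA4}.
\end{proof}

\subsection{Traces and the class of the diagonal}
\begin{construction}\label{c.shriek}
Let $B$ be a scheme $Z$ or an oriented product $Z\atimes_SY$. For $Z'$
separated of finite type over $Z$, let $Z'_B$ be $Z'$ or $Z'\atimes_SY$,
respectively. A morphism $f\colon Z''\to Z'$ of such $Z$-schemes induces
$f_B\colon Z''_B\to Z'_B$. For $f$ proper, the proper base change theorem
holds for $f_B$: the stalk of $f_{B*}M$ at a point above $z\to Z'$ is the
cohomology of the geometric fiber $Z''_z$ with coefficients in the
restriction of $M$ \cite[Lemme 10.1]{Org}.

The usual construction by compactification \cite[XVII 5.1]{SGA4} therefore
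defines a functor $f_{B!}$, compatible with composition, whose stalks are the
compactly supported cohomology of the geometric fibers. From this description
of the stalks, $f_{B!}$ satisfies the projection formula, commutes with base
change in $Z'$ and in $B$, commutes with direct sums, and has finite
cohomological dimension. By the last two properties it has a right adjoint
$f_B^!$. These are the functors of \cite[Constructions 1.8, 1.9]{LZ} that
enter the definition of \eqref{e.A0}.
\end{construction}

Let $f\colon Z'\to Z$ be separated and smooth of pure relative dimension $n$.
We have the trace map $\Tr_f\colon f_!\Lambda\tw\to\Lambda$ and, on
$Z'\times_ZZ'$, the cycle class of the diagonal
$\cl\colon\Delta_*\Lambda\to\Lambda\tw$. The diagonal is a section of both
projections, so that \cite[Cycle, 2.3]{SGA4d}
\begin{equation}\label{e.one}
\Tr_{\pr_i}\circ\pr_{i!}(\cl)=\id_\Lambda\qquad(i=1,2).
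\end{equation}
Pulling back by $p_1$, we obtain the same maps, with the same relations, over
$B$. For $M\in D(B)$, let $\Tr_M$ be the map
$f_{B!}f_B^*M\tw\simeq f_{B!}\Lambda\tw\otimes M\to M$.

\begin{lemma}\label{l.PD}
The maps $\Tr_M$ exhibit $f_B^*\tw$ as a right adjoint of $f_{B!}$.
\end{lemma}

\begin{proof}
We drop the index $B$. For $N\in D(Z'_B)$, define
\[\eta_N\colon N\simeq\pr_{2!}(\Delta_*\Lambda\otimes\pr_1^*N)
\xrightarrow{\cl}\pr_{2!}\pr_1^*N\tw\simeq f^*f_!N\tw.\]
If $N=f^*M\tw$, then $\pr_1^*N=\pr_2^*N$. By the projection formula for
$\pr_2$, the composite $f^*\Tr_M\circ\eta_N$ is the tensor product of $\id_N$
with the left-hand side of \eqref{e.one} for $i=2$.

For arbitrary $N$, the K\"unneth formula identifies both
$f_!\pr_{2!}\pr_1^*N$ and $f_!\pr_{1!}\pr_1^*N$ with $f_!N\otimes
f_!\Lambda$. This identifies $\Tr_{f_!N}$ with $f_!$ of the trace map of
$\pr_1$ on $N$. By the projection formula for $\pr_1$, the composite
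$\Tr_{f_!N}\circ f_!\eta_N$ is thus $f_!$ of the tensor product of $\id_N$
with the left-hand side of \eqref{e.one} for $i=1$. Hence both triangle
identities hold.
\end{proof}

\section{The duality map}\label{s.2}
In this section we recall the definition of the map \eqref{e.A0} and prove
the properties that reduce its study to smooth morphisms. Fix a point $s$ of
$S$. Let $f\colon X\to Y$ be a morphism between separated $S$-schemes of
finite presentation, with structure morphisms $a$ and $b$. We write
$\overleftarrow{f}$ for the induced morphism of vanishing topoi and $f_s$ for
the induced morphism of slices. Restriction to a slice is denoted by $|_s$,
so that $\Psi^sM=(\Psi_aM)|_s$ for $M\in D(X)$.

\begin{construction}\label{c.A}
Taking right adjoints in the base change isomorphism
$\Psi_b^*\overleftarrow{f}_!\simeq f_!\Psi_a^*$, we get
$\Psi_af^!\simeq\overleftarrow{f}^!\Psi_b$. The base change isomorphism for
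restriction to the slice gives by adjunction a map
$(\overleftarrow{f}^!M)|_s\to f_s^!(M|_s)$. Together they define
\[\kappa_f\colon\Psi^sf^!\to f_s^!\Psi^s.\]
These maps are compatible with composition, because the base change
isomorphisms are. For an open immersion, $\kappa_f$ is the obvious
isomorphism. For a closed immersion, it is the mate of the obvious
isomorphism $f_{s*}\Psi^s\simeq\Psi^sf_*$.

Fix $K\in D^+(S)$. On $s\atimes_SS\simeq S_{(s)}$, the complex $\Psi^sK$ is
the restriction of $K$. Put
\[D_X=\cHom(-,a^!K),\qquad D^s_X=\cHom(-,a_s^!\Psi^sK).\]
Since $\Psi^s$ is lax monoidal, there is a natural map
\[\theta\colon\Psi^s\cHom(L,M)\to\cHom(\Psi^sL,\Psi^sM).\]
We define $A_X(L)$ to be the composite
\begin{equation}\label{e.A}
\Psi^sD_XL\xrightarrow{\theta}\cHom(\Psi^sL,\Psi^sa^!K)
\xrightarrow{\kappa_a}D^s_X\Psi^sL.
\end{equation}
This is the map \cite[(5.1)]{LZ}.
\end{construction}

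\begin{lemma}\label{l.red}\leavevmode
\begin{enumerate}
\item If $f$ is an open immersion, then $A_X(f^*M)$ is identified with
    $f_s^*A_Y(M)$.
\item If $f$ is a closed immersion, then $A_Y(f_*L)$ is identified with
    $f_{s*}A_X(L)$.
\item If $a$ is smooth of pure relative dimension $n$, then $\kappa_a$ is an
    isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All the functors and maps in \eqref{e.A} commute with restriction to an
open subscheme.

(2) Via $D_Yf_*\simeq f_*D_X$, the map $A_Y(f_*L)$ is adjoint to the pairing
\[\Psi^sf_*D_XL\otimes\Psi^sf_*L\to\Psi^sf_*f^!b^!K\to\Psi^sb^!K
\xrightarrow{\kappa_b}b_s^!\Psi^sK.\]
Replace $\Psi^sf_*$ by $f_{s*}\Psi^s$; this respects the lax monoidal
structures. By the description of $\kappa_f$ and the relation
$\kappa_a=f_s^!\kappa_b\circ\kappa_f$, the composite of the last two arrows
is $f_{s*}\kappa_a$ followed by the counit $f_{s*}f_s^!\to\id$. So the
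pairing is $f_{s*}$ of the pairing adjoint to $A_X(L)$, followed by this
counit. Via $D^s_Yf_{s*}\simeq f_{s*}D^s_X$, this is the assertion.

(3) By Lemma \ref{l.PD}, we have
$\overleftarrow{a}^!\simeq\overleftarrow{a}^*\tw$ and $a_s^!\simeq a_s^*\tw$,
with the trace maps as counits. The trace map on the slice is the restriction
of the one on the vanishing topos. Hence $(\overleftarrow{a}^!M)|_s\to
a_s^!(M|_s)$ is a twist of the isomorphism $(\overleftarrow{a}^*M)|_s\simeq
a_s^*(M|_s)$.
\end{proof}

\section{The smooth case}\label{s.3}
The goal of this section is the following result.

\begin{theorem}\label{t.smooth}
Let $a\colon X\to S$ be separated and smooth of pure relative dimension $n$.
Let $L\in D^b_c(X)$ be such that $\Psi_aL$ commutes with base change by $a$.
Then, for every $K\in D^+(S)$ and every point $s$ of $S$, the map
\[\theta\colon\Psi^s\cHom(L,a^*K)\to\cHom(\Psi^sL,\Psi^sa^*K)\]
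is an isomorphism.
\end{theorem}

\subsection{Gysin maps on the tube and on the slice}
Let $W=X\times_SX$. We regard $\pr_2\colon W\to X$ as the base change of $a$
by $a$. Consider the tube and the slice for each of the two families:
\[E=X_s\atimes_XX,\qquad F=X_s\atimes_SS,\qquad
E'=W_s\atimes_WW,\qquad F'=W_s\atimes_XX.\]
They fit into a diagram
\[\xymatrix{E\ar[r]^d\ar@{=}[rd] & E'\ar[r]^{\rho'}\ar[d]^p &
F'\ar[r]^q\ar[d]^\pi & E\\
& E\ar[r]^\rho & F.}\]
Here $\rho$ and $\rho'$ are the morphisms of Lemma \ref{l.tube} for $a$ and
$\pr_2$. The other morphisms are induced by morphisms of schemes, as
indicated by their effect on points:
\begin{align*}
d(x,y)&=(\Delta x,\Delta y), & p(w,w')&=(\pr_1w,\pr_1w'),\\
q(w,y)&=(\pr_2w,y), & \pi(w,y)&=(\pr_1w,a(y)).
\end{align*}
Put $\delta=\rho'd$. We have $pd=\id$, $\rho p=\pi\rho'$, $\pi\delta=\rho$,
and $q\delta=\id$.

By (O1), $q$ and its section $\delta$ are the base changes of $\pr_2\colon
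W_s\to X_s$ and of the diagonal of $X_s$ by $p_1\colon E\to X_s$. Thus
Construction \ref{c.shriek} applies to $q$, and $\delta$ is the closed
embedding obtained by pulling back $\Delta$ along $F'\to W_s\to W$.

The morphism $d$ is the closed embedding obtained by pulling back $\Delta$
along the \emph{second} projection $p_2\colon E'\to W$. Indeed, this pullback
is $W_s\atimes_WX$. Evaluating $\tau$ on the open set $W-\Delta(X)$, we see
that its first projection factors through the diagonal of $X_s$. Since
$\Delta$ is an embedding, it therefore has the universal property of
$X_s\atimes_XX$.

Pulling back $\cl$ along $F'\to W_s\to W$ and along $p_2\colon E'\to W$, we
obtain
\[c\colon\delta_*\Lambda\to\Lambda\tw\ \text{ on }F',\qquad
c'\colon d_*\Lambda\to\Lambda\tw\ \text{ on }E'.\]
Then $\rho'^*c$ and $c'$ are the pullbacks of $\cl$ by the two projections of
$E'$. The naturality of $\tau$ with respect to $\cl$ shows that
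\begin{equation}\label{e.cc}
\rho'^*c=c'\circ r,
\end{equation}
where $r\colon\rho'^*\delta_*\Lambda\to d_*\Lambda$ is the restriction map.

\begin{construction}
For $P\in D(F)$ and $Q\in D(E)$, define natural maps
\begin{align*}
c_P&\colon\ \delta_*\rho^*P\simeq\delta_*\Lambda\otimes\pi^*P
\xrightarrow{c\otimes\id}\pi^*P\tw &&\text{on }F',\\
g_Q&\colon\ \rho'^*\delta_*Q\to d_*Q\simeq d_*\Lambda\otimes p^*Q
\xrightarrow{c'\otimes\id}p^*Q\tw &&\text{on }E'.
\end{align*}
The first arrow in $g_Q$ is restriction to the closed subtopos $d(E)$. Both
maps commute with tensoring by pullbacks of $N\in D(F)$: we have $c_{N\otimes
P}=\id\otimes c_P$ and $g_{\rho^*N\otimes Q}=\id\otimes g_Q$. Tensoring
\eqref{e.cc} with the pullback of $P$, we therefore get
\begin{equation}\label{e.cg}
\rho'^*c_P=g_{\rho^*P}.
\end{equation}

Let $K_F$, $K_E$, $K_{F'}$ be the pullbacks of $K$ through the second
projections, so that $K_E=\rho^*K_F$ and $K_{F'}=\pi^*K_F=q^*K_E$. To a
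morphism $\xi\colon\delta_*Q\to K_{F'}\tw$ we attach
\[\tint\xi\colon\ Q\simeq q_!\delta_*Q\xrightarrow{q_!\xi}q_!q^*K_E\tw
\xrightarrow{\Tr}K_E.\]
This is natural in $Q$, and $\int c_{K_F}=\id$ by \eqref{e.one}. Hence, for
$\alpha\colon Q_1\to Q$ and $\phi\colon Q\to K_E$,
\begin{equation}\label{e.int}
\tint(\xi\circ\delta_*\alpha)=(\tint\xi)\circ\alpha,\qquad
\tint(c_{K_F}\circ\delta_*\phi)=\phi.
\end{equation}
\end{construction}

\subsection{Inverting the duality map}
\begin{proof}[Proof of Theorem \ref{t.smooth}]
By Lemma \ref{l.tube} (1) and (2), $\theta$ is the canonical map
\[\rho_*\cHom(\tilde L,K_E)\to\cHom(\rho_*\tilde L,\rho_*K_E).\]
Let $N\in D(F)$, and put $P=N\otimes\rho_*\tilde L$ and
$Q=\rho^*N\otimes\tilde L$. Let $\epsilon\colon\rho^*P\to Q$ be the map
induced by the counit $\rho^*\rho_*\tilde L\to\tilde L$. By adjunction,
$\Hom(N,\theta)$ is the map
\begin{equation}\label{e.goal}
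\Hom(Q,K_E)\to\Hom(\rho^*P,K_E),\qquad\phi\mapsto\phi\circ\epsilon.
\end{equation}
By Yoneda's lemma, it suffices to show that \eqref{e.goal} is bijective for
every $N$.

\medskip
\emph{Step 1. There is a morphism $h\colon\delta_*Q\to\pi^*P\tw$ such that}
\begin{equation}\label{e.h}
p^*\epsilon\circ\rho'^*h=g_Q,\qquad h\circ\delta_*\epsilon=c_P.
\end{equation}
Both equations are preserved by tensoring with $N$, so we may assume that
$N=\Lambda$. Consider the base change map
$\pi^*P=\pi^*\rho_*Q\to\rho'_*p^*Q$, which is adjoint to $p^*\epsilon$. By
Lemma \ref{l.tube} (1), its stalk at a point $(w,y)$ of $F'$ with image
$(x,t)$ in $F$ is the pullback map
\[R\Gamma(X_{x,t},L)\to R\Gamma(W_{w,y},\pr_1^*L).\]
This is an isomorphism by the hypothesis on $L$. Therefore, for every $G\in
D(F')$, the map
\[\Phi\colon\Hom(G,\pi^*P\tw)\to\Hom(\rho'^*G,p^*Q\tw),\qquad
\xi\mapsto p^*\epsilon\circ\rho'^*\xi\]
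is bijective. Define $h$ by $\Phi(h)=g_Q$, which is the first equation. By
the naturality of $g$ and \eqref{e.cg},
\[\Phi(h\circ\delta_*\epsilon)=g_Q\circ\rho'^*\delta_*\epsilon
=p^*\epsilon\circ g_{\rho^*P}=p^*\epsilon\circ\rho'^*c_P=\Phi(c_P).\]
This gives the second equation.

\medskip
\emph{Step 2. The map \eqref{e.goal} is surjective.} By Lemma \ref{l.tube}
(3), every morphism $\rho^*P\to K_E$ has the form $\rho^*\psi$ with
$\psi\colon P\to K_F$. Put $\phi=\int(\pi^*\psi\circ h)$. By \eqref{e.int},
the second equation of \eqref{e.h}, and the naturality of $c$,
\[\phi\circ\epsilon=\tint(\pi^*\psi\circ h\circ\delta_*\epsilon)
=\tint(\pi^*\psi\circ c_P)
=\tint(c_{K_F}\circ\delta_*\rho^*\psi)=\rho^*\psi.\]

\medskip
\emph{Step 3. The map \eqref{e.goal} is injective.} Let $\phi\colon Q\to K_E$
satisfy $\phi\circ\epsilon=0$. By \eqref{e.cg}, the naturality of $g$, and
the first equation of \eqref{e.h},
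\[\rho'^*(c_{K_F}\circ\delta_*\phi)=g_{K_E}\circ\rho'^*\delta_*\phi
=p^*\phi\circ g_Q=p^*(\phi\circ\epsilon)\circ\rho'^*h=0.\]
By Lemma \ref{l.tube} (3), applied to $W_s\to W\xrightarrow{\pr_2}X$ and
$a^*K\tw$, the functor $\rho'^*$ is injective on morphisms with target
$K_{F'}\tw$. Thus $c_{K_F}\circ\delta_*\phi=0$, and $\phi=0$ by
\eqref{e.int}.
\end{proof}

\section{Duality and base change}\label{s.4}
We now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t.crit}]
The hypothesis is local on $X$, and so is the conclusion by Lemma \ref{l.red}
(1). We may thus assume that $X$ is affine and maps into an affine open
subscheme $V$ of $S$. Choose a closed immersion $f\colon X\to
Y=\mathbb{A}^n_V$ over $V$. It is of finite presentation, so $f_*L\in
D^b_c(Y)$.

At a point $(y,t)$ with $y$ in $X$, we have
$R\Gamma(Y_{y,t},f_*L)=R\Gamma(X_{y,t},L)$, and at the other points
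$R\Gamma(Y_{y,t},f_*L)=0$. The same holds after any base change. Hence the
nearby cycles of $f_*L$ commute with smooth base change. By Lemma \ref{l.red}
(2), and since $f_{s*}$ is conservative, we may replace $(X,L)$ by
$(Y,f_*L)$.

Now $a$ is smooth and $a^!K\simeq a^*K\tw$. The first arrow of \eqref{e.A} is
an isomorphism by Theorem \ref{t.smooth} applied to $K\tw$. The second is an
isomorphism by Lemma \ref{l.red} (3).
\end{proof}

The next result is \cite[Th\'eor\`eme 2.1]{Org}, in the form given for
general coefficients in \cite[Theorem 1.6.1]{TS}.

\begin{theorem}[Orgogozo]\label{t.Org}
Let $X\to S$ be a morphism of finite type of Noetherian schemes and let $L\in
D^b_c(X)$. There is a modification $S'\to S$ such that the nearby cycles of
$L|_{X_{S'}}$ over $S'$ commute with every base change $T\to S'$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.main}]
Take $S'$ as in Theorem \ref{t.Org} and let $T$ be an $S'$-scheme. For any
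$T'\to T$, the base change maps for $T\to S'$ and $T'\to S'$ are
isomorphisms, hence so is the one for $T'\to T$. Thus Theorem \ref{t.crit}
applies to $X_T\to T$ and $L|_{X_T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.trait}]
Every modification of $S$ has a section, by the valuative criterion of
properness. So Theorem \ref{t.main}, with $T=S$, gives the result for $L\in
D^b_c(X)$.

Let $L\in D^-_c(X)$. By the bounded case, $A_X(L)$ and $A_X(\tau^{\le -j}L)$
have isomorphic cones for every $j$. Suppose that $K\in D^{\ge k}$ and that
the fibers of $a$ have dimension $\le e$. The functors $a_!$ and $a_{s!}$
have cohomological dimension $\le 2e$, and so does $\Psi^s$ by
\cite[Proposition 3.1]{Org}. The source and the target of $A_X(\tau^{\le
-j}L)$ therefore lie in $D^{\ge j+k-4e}$. Since $j$ is arbitrary, the cone of
$A_X(L)$ is zero.
\end{proof}

\begin{thebibliography}{SGA4$\frac12$}
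\bibitem[HS]{HS} D.~Hansen and P.~Scholze, \emph{Relative perversity}, Comm.
    Amer. Math. Soc. \textbf{3} (2023), 631--668.
\bibitem[I1]{Autour} L.~Illusie, \emph{Autour du th\'eor\`eme de monodromie
    locale}, Ast\'erisque \textbf{223} (1994), 9--57.
\bibitem[I2]{Ori} L.~Illusie, \emph{Produits orient\'es}, Expos\'e XI in
    Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale
    des sch\'emas quasi-excellents, Ast\'erisque \textbf{363--364} (2014),
    213--234.
\bibitem[I3]{TS} L.~Illusie, \emph{Around the Thom--Sebastiani theorem}, with
    an appendix by W.~Zheng, Manuscripta Math. \textbf{152} (2017), 61--125.
\bibitem[K]{Kou} J.~Kountouridis, \emph{Perversity of nearby cycles over
    general bases}, arXiv:2611.36250 (2026).
\bibitem[LZ1]{LZ} Q.~Lu and W.~Zheng, \emph{Duality and nearby cycles over
    general bases}, Duke Math. J. \textbf{168} (2019), 3135--3213;
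    arXiv:1712.10216.
\bibitem[LZ2]{LZ2} Q.~Lu and W.~Zheng, \emph{Categorical traces and a
    relative Lefschetz--Verdier formula}, Forum Math. Sigma \textbf{10}
    (2022), e10; arXiv:2005.08522.
\bibitem[O]{Org} F.~Orgogozo, \emph{Modifications et cycles proches sur une
    base g\'en\'erale}, Int. Math. Res. Not. (2006), Art. ID 25315;
    arXiv:math/0507475.
\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, and J.-L.~Verdier,
    \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture
    Notes in Math. \textbf{269}, \textbf{270}, \textbf{305}, Springer,
    1972--1973.
\bibitem[SGA4$\frac12$]{SGA4d} P.~Deligne, \emph{Cohomologie \'etale},
    Lecture Notes in Math. \textbf{569}, Springer, 1977.
\bibitem[Z]{Zav} B.~Zavyalov, \emph{Poincar\'e duality in abstract
    $6$-functor formalisms}, arXiv:2301.03821.
\end{thebibliography}
\end{document}
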